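\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=magenta]{hyperref}

\setenumerate{label=\rm(\alph*),itemsep=1pt}

\newcommand{\restr}{\upharpoonright}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\LG}{\mathcal{G}}
\newcommand{\LR}{\mathcal{R}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
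\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\title[Hyperfiniteness and superrigidity for generics]{Hyperfiniteness and superrigidity for equivalence of generics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two generic filters over a countable transitive model are equivalent when they generate the same extension. We prove that this relation is hyperfinite for every forcing that adds no bounded eventually different real, and that it is not universal for any forcing. For random forcing, we determine up to null sets all Borel homomorphisms into equivalences of generics. It follows that the random relations of two models are Borel bireducible exactly when the models have the same reals. We also construct a non-hyperfinite equivalence of generics to which no random one reduces.
\end{abstract}

\maketitle

\section{Introduction}

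Let $M$ be a countable transitive model of $\ZFC$ and let $\P\in M$ be a partial order. Distinct $M$-generic filters for $\P$ can generate the same extension. Smythe \cite{Smy} began the systematic study of the resulting relation of \emph{equivalence of generics},
\[
	G\equiv^\P_M H \quad\text{if and only if}\quad M[G]=M[H].
\]
This is a countable Borel equivalence relation. We investigate how its complexity depends on $\P$ and on $M$.

We recall some terminology; see \cite{JKL} for background. Let $E$ and $F$ be countable Borel equivalence relations. A \emph{Borel homomorphism} from $E$ to $F$ is a Borel map $f$ such that $x\,E\,y$ implies $f(x)\,F\,f(y)$. It is a \emph{weak reduction} if it is countable-to-one, and a \emph{reduction} if the converse implication also holds. We write $E\leq_B F$ when there is a reduction. If the domain carries a measure $\mu$, then $f$ is \emph{$\mu$-trivial} when it sends a conull set into one class. At the low end of the hierarchy are the \emph{hyperfinite} relations, the increasing unions of sequences of Borel equivalence relations with finite classes. At the top are the \emph{(weakly) universal} ones, to which every countable Borel equivalence relation (weakly) reduces.

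Write $\C$ for Cohen forcing and $\B$ for random forcing. The main results of \cite{Smy} are that $\equiv^\C_M$ is an increasing union of hyperfinite relations, and that $\equiv^\B_M$ is neither amenable nor treeable. Hyperfiniteness has since been proved for Prikry forcing by Calderoni and Sinapova \cite{CS}, and for Cohen forcing by Smythe \cite{SmyC}, who credits the argument to GPT-6, prompted by Vidny\'anszky. De Bondt \cite{DB} proved it for a class containing Sacks, Miller, Laver and Namba forcing and all forcings that add no reals, and Weltsch \cite{Wel} proved it for Mathias forcing. Further examples are due to Chen \cite{Chen2}.

On the random side, Chen \cite{Chen} showed that $\equiv^\B_M$ is not essentially free. Its non-universality was obtained in \cite{Smy} under two assumptions, Marks's uniformity conjecture and the $\mathbf{\Sigma}^1_2$-correctness of $M$. Questions 5.4 and 5.5 of that paper ask whether these can be removed, and whether the complexity attached to a fixed definable forcing can vary with $M$. We answer both. Steifer \cite{Ste} has recently proved that Turing equivalence is not universal; our arguments do not use his theorem.

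Section \ref{sec:general} collects what we need about generic filters and automorphisms.

In Section \ref{sec:ed}, we prove that $\equiv^\P_M$ is hyperfinite whenever $\P$ adds no bounded eventually different real (Theorem \ref{thm:hf}). This covers all $\sigma$-centered forcings and all forcings with the Laver property. The criterion behind it also covers De Bondt's class and the collapses $\mathrm{Col}(\omega,\kappa)$.

Section \ref{sec:random} contains a superrigidity theorem for random forcing (Theorem \ref{thm:rigid}). For any models $M,N$ and any $\P\in M$, a Borel homomorphism $f$ from $\equiv^\B_N$ to $\equiv^\P_M$ is either $\mu$-trivial or satisfies
\[
	M[f(x)]=W[x]\quad\text{for almost every }x,
\]
where $W$ is a fixed generic extension of $M$. We deduce that $\equiv^\B_N\;\leq_B\;\equiv^\B_M$ if and only if $N$ has the same reals as $M$ or as a random extension of $M$ (Theorem \ref{thm:class}). The same method shows that no equivalence of generics is weakly universal (Theorem \ref{thm:nonuniv}).

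These results suggest a dichotomy: every $\equiv^\P_M$ is hyperfinite or lies above some $\equiv^\B_N$. In Section \ref{sec:example} we show that this is false (Theorem \ref{thm:example}). We do not obtain an exact characterization of hyperfiniteness, and Section \ref{sec:questions} records what remains open.

\section{General results}\label{sec:general}

Throughout, $M$ and $N$ denote countable transitive models of $\ZFC$. A Borel set or function coded in such a model is identified with its interpretation in $\V$, and the usual absoluteness facts are used without comment.

\subsection{Spaces of generics}

The set $\Gen^\P_M$ of $M$-generic filters is a Polish subspace of $2^\P$. Passing to the Boolean completion of $\P$ in $M$ gives a Borel isomorphism that preserves generic extensions \cite[\S2]{Smy}. We may therefore work with a Boolean algebra $\A$ that is complete in $M$. The sets
\[
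	U_a=\{G\in\Gen^\A_M:a\in G\},\qquad a\in\A,
\]
form an algebra that generates the Borel sets. We quote two standard theorems.

\begin{thm}[Corollary 15.42 and Lemma 15.43 in \cite{Jech}]\label{thm:inter}
Let $G\in\Gen^\A_M$. Every transitive model of $\ZFC$ between $M$ and $M[G]$ has the form $M[G\cap\D]$ for a complete subalgebra $\D\in M$ of $\A$. If $c\in M[G]$ is a subset of an element of $M$, there is a least such model $M[c]$ containing $c$.
\end{thm}

\begin{thm}[Proposition 1.3 in \cite{JKL}]\label{thm:JKL}
Borel subrelations and restrictions of hyperfinite relations are hyperfinite. A countable Borel equivalence relation $E$ is hyperfinite if its restriction to a Borel set meeting every class is hyperfinite. It is also hyperfinite if it has a hyperfinite subrelation $F$ such that each $E$-class contains finitely many $F$-classes.
\end{thm}

\subsection{Automorphisms and independence}

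The group $\Aut^M(\A)$ of automorphisms of $\A$ in $M$ acts on $\Gen^\A_M$ by $G\mapsto e''G$.

\begin{thm}[Vop\v{e}nka--H\'ajek; Theorem 3.5.1 in \cite{Gri}]\label{thm:VH}
For $G,H\in\Gen^\A_M$, we have $M[G]=M[H]$ if and only if $H=e''G$ for some $e\in\Aut^M(\A)$ with $e^2=1$.
\end{thm}

In particular, the $\equiv^\A_M$-class $[G]$ of $G$ is an element of $M[G]$.

\begin{defn}
Let $T\subseteq\Aut^M(\A)$ be finite, closed under inverses, and contain the identity. An element $a\in\A$ is \emph{$T$-independent} if, for all $G\in\Gen^\A_M$ and $e\in T$, $a\in G\cap e''G$ implies $e''G=G$.
\end{defn}

By the forcing theorem, this notion is definable in $M$. The next lemma is the usual greedy coloring argument.

\begin{lemma}\label{lem:color}
The $T$-independent elements are dense in $\A$, and $M$ contains a partition of $1$ into $|T|$ of them, some possibly zero.
\end{lemma}

\begin{proof}
Let $G$ be generic and $e\in T$. If $e''G=G$, some element of $G$ forces this. Otherwise, take $q\in G\setminus e''G$. Then $q\wedge\neg e^{-1}(q)$ is in $G$, and it never lies in both $H$ and $e''H$. The meet of these elements over $e\in T$ is a $T$-independent member of $G$. Density follows, since independence passes downward.

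By genericity, the supremum of a chain in $M$ of independent elements is independent. So in $M$ we can choose, for $i<|T|$, a maximal independent $a_i$ disjoint from $a_0,\ldots,a_{i-1}$. Suppose some generic $G$ contains none of them. The filters $e''G$, for $e\in T$, then contain at most $|T|-1$ of them, so some $a_i$ belongs to none. Take an independent $p\in G$ disjoint from every $a_j$ and from every $e^{-1}(a_i)$, $e\in T$. Then $a_i\vee p$ is independent, contrary to the maximality of $a_i$.
\end{proof}

\section{Eventually different reals}\label{sec:ed}

A function $g\in\omega^\omega$ is a \emph{bounded eventually different real} over $M$ if it lies pointwise below some function in $M$, and agrees with each function in $M$ at only finitely many places. Our goal in this section is:

\begin{thm}\label{thm:hf}
If $\P\in M$ adds no bounded eventually different real over $M$, then $\equiv^\P_M$ is hyperfinite.
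\end{thm}

As in the proof for Cohen forcing \cite{SmyC}, which builds on \cite{CJMST}, we find a hyperfinite subrelation of index at most two. That proof applies a Baire category theorem to locally finite graphs of unbounded degree. We replace it with a construction that needs only sparse sets in graphs of bounded degree.

\begin{thm}\label{thm:markers}
There is a computable sequence $(r_n)_{n\geq1}$ with the following property. Let $E$ be a countable Borel equivalence relation on $X$. Let $\LG_1\subseteq\LG_2\subseteq\cdots$ be Borel graphs whose union is $E$ minus the diagonal, where $\LG_j$ has degree at most $j$. Suppose we are given integers $1\leq j_m\leq m$ and Borel sets $A_{m,n}$, for $1\leq m\leq n$, such that:
\begin{enumerate}
	\item distinct points of $A_{m,n}$ have $\LG_{j_m}$-distance greater than $r_n$;
	\item for all $x$ and $j$, there are $m\leq n$ with $j_m\geq j$ and $x\in A_{m,n}$.
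\end{enumerate}
Then $E$ is hyperfinite.
\end{thm}

Fix such graphs. The closed $\LG_j$-ball $B_j(x,R)$ has at most $(j+1)^R$ points. Let $c=(c_j)_{j\geq1}$ be a sequence of partial functions from $X$ to $2$. A \emph{$j$-cell} is a connected component of the restriction of $\LG_j$ to a color class of $c_j$. It is \emph{sealed} if all its $\LG_j$-neighbors are in $\dom(c_j)$. The $0$-cells are the singletons, and they count as sealed.

We call $c$ a \emph{state} if, for every $j\geq1$, each color class of $c_j$ is a union of sealed $(j-1)$-cells. It is \emph{$b$-bounded} if all cells have at most $b$ points. A sealed cell remains a sealed cell when the functions $c_j$ are extended.

A \emph{$(j,x,R)$-extension} of $c$ is a state obtained by extending only $c_1,\ldots,c_j$, and only inside $B_j(x,R)$. A new cell in such an extension consists of newly colored points and old cells adjacent to them. If $c$ is $b$-bounded, this cell lies in $B_j(x,R+b)$. Hence, for $j\geq1$,
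\begin{equation}\label{eq:bound}
	\text{a $(j,x,R)$-extension of a $b$-bounded state is $(j+1)^{R+b}$-bounded.}
\end{equation}

\begin{lemma}\label{lem:local}
There is a computable function $R(j,b)$, independent of the graphs, such that for each $x$, every $b$-bounded state has a $(j,x,R(j,b))$-extension in which $x$ lies in a sealed $j$-cell.
\end{lemma}

\begin{proof}
We use induction on $j$, with $R(0,b)=0$. Let $j\geq1$. Any point $y\notin\dom(c_j)$ can be given either color, in two steps. First, use the inductive hypothesis to put $y$ in a sealed $(j-1)$-cell. This cell is disjoint from $\dom(c_j)$, because that set is a union of $(j-1)$-cells. Second, extend $c_j$ by giving the whole cell the desired color. The result is a state.

Color $x$ in this way if necessary, and let $C$ be its $j$-cell. Go through the $\LG_j$-neighbors of $C$, giving each one that is still uncolored the color opposite to that of $C$. At the end, $C$ is sealed.

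There are at most $2+2j|C|$ steps. If the state before a step is $b'$-bounded, then that step is a $(j,x,2b'+R(j-1,b'))$-extension. Repeated use of \eqref{eq:bound} now gives a computable $R(j,b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:markers}]
We run through the pairs $(n,m)$ in lexicographic order, keeping a bound $b$ which starts at $1$. At step $(n,m)$, put $R=\max_{j\leq n}R(j,b)$, and afterwards replace $b$ by $(n+1)^{R+b}$. Let $r_n$ be the largest value of $2R+b+1$ over the steps $(n,1),\ldots,(n,n)$. This sequence is computable and does not depend on the graphs.

We build Borel states, beginning with the empty one. At step $(n,m)$ the current state is $b$-bounded. For each $x\in A_{m,n}$, choose a $(j_m,x,R)$-extension as in Lemma \ref{lem:local}. There are finitely many candidates for each $x$, so the choice can be made Borel.

Take the union of these extensions. By (a), points colored for different centers have $\LG_{j_m}$-distance greater than $b+1$. So they are neither adjacent to each other nor adjacent to a common old cell. The union is therefore a state, and each of its cells is an old cell or a cell of one of the chosen extensions. By \eqref{eq:bound}, it is $(n+1)^{R+b}$-bounded.

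Let $c$ be the union of all these states. A point in a sealed $j$-cell lies in a sealed $i$-cell for every $i\leq j$. By (b), then, for each $x$ and $j$, the point $x$ enters a sealed $j$-cell at some finite step. Thus each $c_j$ is total, and the $j$-cells are the classes of a finite Borel equivalence relation $F_j\subseteq E$. A $j$-cell is $\LG_{j+1}$-connected and $c_{j+1}$ is constant on it, so $F_j\subseteq F_{j+1}$.

Three distinct $E$-related points are pairwise $\LG_j$-adjacent for some $j$. Two of them have the same $c_j$-color, and so are $F_j$-related. Hence each $E$-class contains at most two classes of the hyperfinite relation $\bigcup_jF_j$, and Theorem \ref{thm:JKL} applies.
\end{proof}

For a finite set $S$ of involutions, let $S^r$ denote the set of products of at most $r$ members of $S$.

\begin{lemma}\label{lem:criterion}
Suppose that, for each finite set $S$ of involutions in $\Aut^M(\A)$ and each $G\in\Gen^\A_M$, there is a sequence $(a_n)\in M$ such that every $a_n$ is $S^{r_n}$-independent and infinitely many $a_n$ lie in $G$. Then $\equiv^\A_M$ is hyperfinite.
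\end{lemma}

\begin{proof}
In $\V$, list the $e\in\Aut^M(\A)$ with $e^2=1$ as $e_1,e_2,\ldots$, allowing repetitions. Let $S_j=\{e_1,\ldots,e_j\}$, and let $\LG_j$ join $G$ to $e''G$ when $e\in S_j$ and $e''G\neq G$. By Theorem \ref{thm:VH}, these graphs are as required in Theorem \ref{thm:markers}.

There are countably many pairs consisting of an integer $j\geq1$ and a sequence $(a_n)\in M$ with each $a_n$ being $S_j^{r_n}$-independent. List them as $(j_m,(a_{m,n})_n)$, using repetitions to ensure $j_m\leq m$. The sets $A_{m,n}=U_{a_{m,n}}$ satisfy (a) by independence and (b) by hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hf}]
Let $\A$ be the completion of $\P$, and fix $S$ and $G$ as in Lemma \ref{lem:criterion}. The sequence $(r_n)$ is in $M$. So by Lemma \ref{lem:color}, we can choose in $M$ a sequence of partitions $\{a^i_n:i<|S^{r_n}|\}$ of $1$ into $S^{r_n}$-independent elements.

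Let $g(n)$ be the $i$ for which $a^i_n\in G$. Then $g\in M[G]$ is bounded by a function in $M$, so it agrees infinitely often with some $h\in M$. We may assume $h(n)<|S^{r_n}|$ for all $n$. Apply Lemma \ref{lem:criterion} with $a_n=a_n^{h(n)}$.
\end{proof}

The first two examples below recall well-known classes that satisfy the hypothesis of Theorem \ref{thm:hf}; see \cite{BJ}. The other two use Lemma \ref{lem:criterion} directly.

\begin{example}
\emph{$\sigma$-centered forcings}, such as Cohen and Hechler forcing. Let $\P$ be the union of centered sets $Q_m$, and let $\dot g$ name a function below $k\in M$. Choose $h_m(n)<k(n)$ so that no member of $Q_m$ forces $\dot g(n)\neq h_m(n)$. Then no member of $Q_m$ forces $\dot g$ to differ from $h_m$ beyond a given point.
\end{example}

\begin{example}
\emph{Forcings with the Laver property}, such as Sacks, Miller, Laver and Mathias forcing and their countable support iterations. Divide $\omega$ into intervals $J_n$ of length $2^n$. For a bounded $g$ in the extension, $M$ has a sequence of lists, the $n$th of which has $2^n$ entries and contains $g\restr J_n$. Let $h$ follow the $i$th entry at the $i$th point of $J_n$. Then $h\in M$ agrees with $g$ in every $J_n$.
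\end{example}

\begin{example}
\emph{Spongy algebras} \cite{DB}. Here, for each finite $S$, every generic $G$ belongs to $M[G\cap\D]$, where $\D$ is the subalgebra fixed by $S$. Take $p\in G$ forcing that a particular $\D$-name evaluates to the generic filter. Then $p$ is $S^r$-independent for every $r$, and we can use $a_n=p$.
\end{example}

\begin{example}\label{ex:collapse}
\emph{The collapse} $\mathrm{Col}(\omega,\kappa)=\kappa^{<\omega}$, for an infinite cardinal $\kappa$ of $M$. Work in $M$, let $T=S^{r_n}$, and enumerate the nodes of length $n$ as $s_\xi$, $\xi<\kappa$. Recursively choose a nonzero $T$-independent $p_\xi\leq s_\xi$ such that each $e(p_\xi)$, $e\in T$, lies below a single node of length $n+1$. Fewer than $\kappa$ such nodes have been used before stage $\xi$, so we can also make $p_\xi$ disjoint from every $e(p_\eta)$ with $\eta<\xi$. Then $a_n=\bigvee_\xi p_\xi$ is $T$-independent and compatible with every node of length $n$. By density, every generic filter contains infinitely many $a_n$.
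\end{example}

\section{Random reals}\label{sec:random}

Let $\mu$ denote product measure, on $2^\omega$ and on the other product spaces below. We regard $\equiv^\B_N$ as the relation $N[x]=N[y]$ on the conull set $\LR_N$ of random reals over $N$. It depends only on the reals of $N$, because a real lies in $N[x]$ exactly when it is the image of $x$ under a Borel function coded in $N$. We prove three theorems.

\begin{thm}\label{thm:rigid}
Let $\P\in M$, and let $f$ be a Borel homomorphism to $\equiv^\P_M$ from the restriction of $\equiv^\B_N$ to a conull Borel set. Either $f$ is $\mu$-trivial, or there is a generic extension $W$ of $M$, containing all reals of $N$, such that
\[
	M[f(x)]=W[x]\quad\text{for almost every }x.
\]
If $f$ is a reduction, then $W$ and $N$ have the same reals.
\end{thm}

\begin{thm}\label{thm:class}
Let $\P\in M$.
\begin{enumerate}
	\item $\equiv^\B_N\;\leq_B\;\equiv^\P_M$ if and only if some $\P$-generic extension of $M$ is a random extension of a transitive $\ZFC$ model $W\supseteq M$ that has the same reals as $N$.
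	\item $\equiv^\B_N\;\leq_B\;\equiv^\B_M$ if and only if $N$ has the same reals as $M$, or as $M[r]$ for some $r\in\LR_M$.
	\item $\equiv^\B_N$ and $\equiv^\B_M$ are Borel bireducible if and only if $M$ and $N$ have the same reals.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:nonuniv}
For every $M$ and every $\P\in M$, the relation $\equiv^\P_M$ is not weakly universal.
\end{thm}

The main tool is an error-correction lemma. Using the spectral gap of one group to control a group that commutes with it is an idea of Popa \cite{Popa}. We implement it by majority vote, as in the decoding of expander codes \cite{SS}.

Let $\Gamma$ be the free group of rank $400$, and let $S$ consist of its generators and their inverses. Let $\Gamma$ act by the shift on $X=K^\Gamma$, where $K$ is a Cantor space with its product measure. The representation of $\Gamma$ on the mean-zero functions in $L^2(X)$ is a multiple of the regular representation. By Kesten's theorem \cite{Kes}, averaging over $S$ therefore has norm $\sqrt{799}/400<1/\sqrt{200}$ on these functions. For $D\subseteq X$, put
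\[
	D^*=\{x: tx\in D\text{ for at least }|S|/6\text{ elements }t\in S\}.
\]
Since $1/6-1/15=1/10$, Chebyshev's inequality gives
\begin{equation}\label{eq:gap}
	\mu(D)\leq1/15\quad\text{implies}\quad\mu(D^*)\leq\mu(D)/2.
\end{equation}
Let $\Lambda$ be a free group of finite rank, with $S'$ its generators and their inverses. Suppose $\Lambda$ acts on $X$ by measure-preserving Borel maps that commute with $\Gamma$.

\begin{lemma}\label{lem:correct}
Let $\Omega$ be a standard Borel space, and let $F:X\to\Omega$ and $g_s:\Omega\to\Omega$, for $s\in S\cup S'$, be Borel. Suppose that
\[
	D_0=\{x:g_sF(x)\neq F(sx)\text{ for some }s\in S\cup S'\}
\]
has measure at most $1/30$. Then there are a Borel set $Z$ with $\mu(Z)\geq14/15$ and Borel maps $h_w:\Omega\to\Omega$, for $w\in\Lambda$, such that
\[
	h_wF(x)=F(wx)\quad\text{whenever }x,wx\in Z.
\]
Moreover, if $\Omega_0\subseteq\Omega$ is closed under the $g_s$, then it is closed under the $h_w$, and any transitive model of $\ZFC$ containing the maps $g_s\restr\Omega_0$ contains the family $(h_w\restr\Omega_0)_{w\in\Lambda}$.
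\end{lemma}

\begin{proof}
Put $D_{k+1}=D_0\cup D_k^*$. These sets increase, and by \eqref{eq:gap} they have measure at most $1/15$. Let $Z$ be the complement of their union. If $x\in Z$, then $tx\notin Z$ for fewer than $|S|/6$ elements $t\in S$.

Given $h:\Omega\to\Omega$, let $\Phi h(v)$ be the value of $g_{t^{-1}}hg_t(v)$ taken by more than half of the $t\in S$. Let $\Phi^\infty h(v)$ be the eventual value of $\Phi^kh(v)$ as $k\to\infty$. In either definition, use $v$ if there is no such value. Define
\[
	h_1=\mathrm{id},\qquad h_{sw}=\Phi^\infty(g_sh_w),
\]
where $s\in S'$ and $sw$ is a reduced word. This recursion is absolute, which gives the last assertion.

Let $\Err_w(h)$ be the set of $x\in Z\cap w^{-1}Z$ with $hF(x)\neq F(wx)$. We claim that
\[
	\Err_w(\Phi h)\subseteq\Err_w(h)^*.
\]
Indeed, suppose $x,wx\in Z$ and $x\notin\Err_w(h)^*$. More than half of the $t\in S$ satisfy $tx\in Z$, $twx\in Z$ and $tx\notin\Err_w(h)$. As $tw=wt$, each such $t$ gives
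\[
	g_{t^{-1}}hg_tF(x)=g_{t^{-1}}hF(tx)=g_{t^{-1}}F(twx)=F(wx).
\]
This proves the claim. By \eqref{eq:gap} and the Borel--Cantelli lemma, if $\Err_w(h)$ has measure at most $1/15$, then $\Err_w(\Phi^\infty h)$ is null.

If $\Err_w(h_w)$ is null, then $\Err_{sw}(g_sh_w)$ is contained, up to a null set, in $\{x:wx\notin Z\}$. So $\Err_{sw}(h_{sw})$ is null. By induction, all the sets $\Err_w(h_w)$ are null, and we remove them from $Z$.
\end{proof}

\begin{lemma}\label{lem:internal}
Let $f:X\to\Gen^\A_M$ be Borel and injective on a conull set. Suppose that $f(\gamma x)\equiv^\A_Mf(x)$ almost everywhere, for each $\gamma\in\Lambda\times\Gamma$. Then the conclusion of Lemma \ref{lem:correct} holds for $F=f$, with maps $h_w$ that preserve each class $[G]$ and satisfy $(h_w\restr[G])_{w\in\Lambda}\in M[G]$.
\end{lemma}

\begin{proof}
Fix $s\in S\cup S'$. By Theorem \ref{thm:VH}, a conull set on which $f$ is injective splits into Borel sets $P_i$, $i\in\omega$, on which $f(sx)=e_i''f(x)$ for a fixed $e_i\in\Aut^M(\A)$. The images $f[P_i]$ are disjoint Borel sets, and they can be approximated in the measure $f_*\mu$ by sets $U_a$. So there is a finite partition $a_0,\ldots,a_k$ of $1$ such that the map
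\[
	g_s(G)=e_i''G\quad\text{for }a_i\in G
\]
satisfies $g_sf(x)=f(sx)$ outside a set of measure as small as we like. Each $g_s\restr[G]$ belongs to $M[G]$, so Lemma \ref{lem:correct} applies with $\Omega_0=[G]$.
\end{proof}

When $f$ is only countable-to-one on a conull set, the Lusin--Novikov theorem gives a Borel $n(x)\in\omega$ such that $x\mapsto(n(x),f(x))$ is injective there. The pairs $(n,G)$ are the generics for the lottery sum of $\omega$ copies of $\A$, and $(n,G)$ generates $M[G]$. So in the next two lemmas we may assume that $f$ is injective on a conull set.

We first code a real into an action. Let $I=\Z\times3$ and $Y=(2^I)^\Gamma$. Given $b\subseteq\omega$, let the free group $\Lambda$ on $\tau,\alpha,\beta$ act on $I$ as follows: $\tau(n,i)=(n+1,i)$; $\alpha$ swaps $(0,1)$ with $(0,2)$; and $\beta$ swaps $(n,0)$ with $(n,1)$ for every $n\in b$. Then, for $n\in\omega$,
\begin{equation}\label{eq:code}
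	n\notin b\quad\text{if and only if}\quad[\tau^n\alpha\tau^{-n},\beta]\text{ acts trivially on }I.
\end{equation}
The group $\Lambda\times\Gamma$ acts on $Y=2^{I\times\Gamma}$ by permuting coordinates. Let $E_b$ be the orbit equivalence relation.

\begin{lemma}\label{lem:decode}
Let $f$ be a weak reduction to $\equiv^\A_M$ from the restriction of $E_b$ to a conull Borel set. Then $b\in M[f(y)]$ for almost every $y$.
\end{lemma}

\begin{proof}
Take $Z$ and $h_w$ from Lemma \ref{lem:internal}. The transformation $\tau$ is ergodic on $Y$. So for almost every $y\in Z$ and every $w\in\Lambda$, the $n\geq0$ with $\tau^ny,w\tau^ny\in Z$ have density at least $13/15$. For these $n$,
\[
	h_{\tau^n}f(y)=f(\tau^ny)\quad\text{and}\quad h_wh_{\tau^n}f(y)=f(w\tau^ny).
\]
If $w$ acts nontrivially on $I$, it moves infinitely many coordinates of $Y$, so its fixed points form a null set. As $f$ is injective, for almost every $y\in Z$ a word $w$ acts trivially on $I$ exactly when
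\[
	\{n\geq0:h_wh_{\tau^n}f(y)=h_{\tau^n}f(y)\}
\]
has lower density greater than $1/2$. This test can be carried out in $M[f(y)]$, so $b\in M[f(y)]$ by \eqref{eq:code}. Ergodicity extends the conclusion from $Z$ to almost all of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonuniv}]
Let $b$ code a well-ordering whose type is the height of $M$. No generic extension of $M$ contains $b$. By Lemma \ref{lem:decode}, $E_b$ does not weakly reduce to $\equiv^\P_M$.
\end{proof}

The next lemma produces the model $W$. Let $X=(2^\Z)^\Gamma$, and let $\Lambda$ be generated by the shift $T$ in the $\Z$ direction.

\begin{lemma}\label{lem:W}
Let $f:X\to\Gen^\A_M$ be Borel and countable-to-one on a conull set, with $f(\gamma x)\equiv^\A_Mf(x)$ almost everywhere for each $\gamma\in\Lambda\times\Gamma$. Suppose that $x\in M[f(x)]$ almost everywhere. Then there is a generic extension $W$ of $M$ with $M[f(x)]=W[x]$ almost everywhere.
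\end{lemma}

\begin{proof}
Take $Z$ and $h_n=h_{T^n}$ from Lemma \ref{lem:internal}, and put $\eps=1/15$. All densities are computed as $n\to+\infty$. We restrict to an invariant conull set on which $f(Tx)\equiv^\A_Mf(x)$ and every $T$-orbit visits $Z$ with density $\mu(Z)$.

The maps $h_n$ give no information about $f$ outside $Z$. Our first task is to extend $f\restr Z$ to a function whose values along a whole orbit can be found in $M[f(x)]$.

For two sequences indexed by $\Z$, let $d$ be the upper density of the set where they differ. This is a shift-invariant pseudometric. Put
\[
	\theta_x(n)=f(T^nx),\qquad\sigma_{H,k}(n)=h_{n-k}(H).
\]
If $T^kx\in Z$, then $\sigma_{f(T^kx),k}$ and $\theta_x$ agree at every $n$ with $T^nx\in Z$. Hence
\begin{equation}\label{eq:close}
	d(\sigma_{f(T^kx),k},\theta_x)\leq\eps\quad\text{whenever }T^kx\in Z.
\end{equation}
Call $n$ \emph{good for $H$} if $h_{-n}h_n(H)=H$ and $d(\sigma_{H,0},\sigma_{h_n(H),n})\leq\eps$. Call $H$ \emph{coherent} if the $n$ that are not good for it have upper density at most $\eps$. If $x\in Z$, every $n$ with $T^nx\in Z$ is good for $f(x)$, so $f(x)$ is coherent.

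For coherent $H$ and any $x$, we have
\begin{equation}\label{eq:dich}
	d(\sigma_{H,0},\theta_x)\leq2\eps\quad\text{or}\quad d(\sigma_{H,0},\theta_x)\geq1-2\eps.
\end{equation}
Indeed, if the second inequality fails, some $n$ is good for $H$ and satisfies $T^nx\in Z$ and $h_n(H)=f(T^nx)$. The first inequality then follows from \eqref{eq:close}.

At most one coherent $H$ satisfies the first inequality. If $H$ and $H'$ both do, then since $6\eps<1$, some $n$ is good for both and has $h_n(H)=h_n(H')$. Applying $h_{-n}$ gives $H=H'$. Let $\bar f(x)$ be this $H$ if it exists and lies in $[f(x)]$, and let $\bar f(x)=\emptyset$ otherwise. Then $\bar f$ is Borel and agrees with $f$ on $Z$.

Let $x\in Z$ and $k\in\Z$. By \eqref{eq:close}, the number $d(\sigma_{H,0},\theta_{T^kx})=d(\sigma_{H,k},\theta_x)$ is within $\eps$ of $d(\sigma_{H,k},\sigma_{f(x),0})$. So by \eqref{eq:dich}, a coherent $H\in[f(x)]$ equals $\bar f(T^kx)$ exactly when
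\[
	d(\sigma_{H,k},\sigma_{f(x),0})<1/2.
\]
It follows that $(\bar f(T^kx))_{k\in\Z}\in M[f(x)]$.

For clopen $C\subseteq X$ and $a\in\A$, put
\[
	c(C,a)=\mu\{x\in C:a\in\bar f(x)\}.
\]
There are countably many such pairs in $\V$. For almost every $x\in Z$, the model $M[f(x)]$ contains both $(T^kx)_k$ and $(\bar f(T^kx))_k$, so it contains $c$ by Birkhoff's ergodic theorem. Code $c$ by the triples $(C,a,q)$ with $q\in\Q$ and $q<c(C,a)$. Theorem \ref{thm:inter} shows that $W=M[c]$ is a generic extension of $M$. Almost every $x\in Z$ is random over the countable model $W$ and satisfies $W[x]\subseteq M[f(x)]$.

Conversely, let $C_n(x)$ be the cylinder determined by the first $n$ coordinates of $x$ in a fixed computable enumeration. By martingale convergence, for almost every $x\in Z$,
\[
	f(x)=\{a\in\A:c(C_n(x),a)/\mu(C_n(x))\to1\}\in W[x].
\]
Thus $M[f(x)]=W[x]$ almost everywhere on $Z$. Both sides are $T$-invariant, so this holds almost everywhere.
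\end{proof}

To treat homomorphisms that need not be countable-to-one, we apply Lemma \ref{lem:correct} a second time. From now on, product spaces are identified with $2^\omega$ through computable bijections of their index sets.

\begin{lemma}\label{lem:fibers}
Let $E$ be a countable Borel equivalence relation, and let $f$ be a Borel map from $2^\omega$ to its underlying space. Suppose that $f(\gamma x)\,E\,f(x)$ almost everywhere, for each computable measure-preserving homeomorphism $\gamma$. If $f$ is not $\mu$-trivial, then for each infinite, co-infinite computable $J\subseteq\omega$ and almost every $p\in2^{\omega\setminus J}$, the map $q\mapsto f(p,q)$ is countable-to-one on a conull subset of $2^J$.
\end{lemma}

\begin{proof}
Computable permutations act transitively on such sets $J$, so it is enough to prove the conclusion for one of them.

Let $L$ be the compact group of automorphisms of the binary tree. We identify it with $2^{2^{<\omega}}$ by writing $(gu)(i)=u(i)+g(u\restr i)$ modulo $2$; its Haar measure is the product measure. Let $X=(L^\Z\times2^\omega)^\Gamma$. Write its points as $(y,u)$, with $y=(y_i)_{i\in\Z}\in(L^\Gamma)^\Z$ and $u\in(2^\omega)^\Gamma$. Define
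\[
	T(y,u)=(\sigma y,y_0u),\qquad\text{where }(\sigma y)_i=y_{i+1}.
\]
This is a computable measure-preserving homeomorphism that commutes with $\Gamma$, and $T^k(y,u)=(\sigma^ky,y_{k-1}\cdots y_0u)$ for $k\geq1$.

For almost every $y$, the sequence
\begin{equation}\label{eq:equi}
	(\sigma^ky,\ y_{k-1}\cdots y_0),\qquad k\geq1,
\end{equation}
is equidistributed in $(L^\Gamma)^\Z\times L^\Gamma$. To see this, fix a clopen set that reads only the $y_i$ with $|i|\leq\ell$. The event that the $k$th term lies in it has the correct probability for $k>\ell$. The events for $k$ and $k'\geq k+2\ell+2$ are independent, because of the Haar-distributed factor $y_{k+\ell+1}$. The strong law of large numbers now applies. In particular, $T$ is ergodic.

The maps $\pi_n(y,u)=(y,(u_t\restr n)_{t\in\Gamma})$ are equivariant for $T$ and $\Gamma$, and they generate increasing $\sigma$-algebras whose join is the Borel $\sigma$-algebra. By the Feldman--Moore theorem, $E$ is induced by a Borel action of a countable group. For each $s\in S\cup\{T^{\pm1}\}$, we can thus write $f(sx)=e_s(x)\cdot f(x)$ almost everywhere, with $e_s$ Borel. For large $n$, each $e_s$ agrees outside a small set with a function of $\pi_n(x)$.

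Lemma \ref{lem:correct} therefore applies to $F=(f,\pi_n)$ and $\Lambda=\langle T\rangle$. By Lusin's theorem, shrink $Z$ to a compact set of measure greater than $2/3$ on which $f$ is continuous. Let $Z'$ consist of the $(y,u)\in Z$ for which \eqref{eq:equi} is equidistributed and whose forward orbit visits $Z$ with density $\mu(Z)$. It is conull in $Z$.

Suppose $F$ is injective on $Z'$. The finite modifications of points of $Z'$ form a conull set, and finite modifications almost always preserve the $E$-class of $f(x)$. So the conclusion holds, with $J$ the set of coordinates not read by $\pi_n$.

Otherwise, there are distinct $(y,u),(y,u')\in Z'$ with the same $F$-value. Applying $h_{T^k}$ shows that $fT^k(y,u)=fT^k(y,u')$ whenever both points $T^k(y,u)$ and $T^k(y,u')$ are in $Z$. This happens for a set of $k$ of lower density at least $1/3$. By equidistribution, the closed set
\[
	\{(y',g):(y',gu),(y',gu')\in Z\text{ and }f(y',gu)=f(y',gu')\}
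\]
has measure at least $1/3$.

Choose $t\in\Gamma$ and $m$ with $u_t(m)\neq u'_t(m)$, and let $J$ be the set of coordinates $u_t(i)$ with $i>m$. For random $(y',g)$, put $x=(y',gu)$ and $x'=(y',gu')$. Then $x'$ has distribution $\mu$. The bits $g_t(u'_t\restr i)$, for $i>m$, determine $x'\restr J$ and affect neither $x$ nor the rest of $x'$. So $x'\restr J$ is independent of $x$ and the rest of $x'$, taken together.

Since $f(x')=f(x)$ with positive probability, there is a set of $p$ of positive measure for which $q\mapsto f(p,q)$ is constant on a set of positive measure. Apply the zero-one law, first in $q$ and then in $p$. We get $f(p,q)\,E\,f(p,q')$ for almost every $(p,q,q')$. Exchanging $J$ with its complement, we also get $f(p,q)\,E\,f(p',q)$ for almost every $(p,p',q)$. Hence $f$ is $\mu$-trivial, a contradiction.
\end{proof}

The first step of the next proof lets half of a random real select a group action on the other half. Chen \cite{Chen} uses a Fubini argument of this kind, with marked groups.

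\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Pass to the completion $\A$ of $\P$, and suppose $f$ is not $\mu$-trivial. Every computable measure-preserving homeomorphism $\gamma$ preserves $\LR_N$ and $N[x]$, so $f(\gamma x)\equiv^\A_Mf(x)$ almost everywhere.

Write $x=(b,y)\in2^\omega\times Y$. For $\gamma\in\Lambda\times\Gamma$, consider the map that fixes $b$ and applies $\gamma$ to $y$ in the action defining $E_b$. It is a computable measure-preserving homeomorphism. By Fubini's theorem and Lemma \ref{lem:fibers}, for almost every $b$ the map $y\mapsto f(b,y)$ is a weak reduction of $E_b$ on a conull set. Lemma \ref{lem:decode} gives $b\in M[f(b,y)]$ almost everywhere. Exchanging the two halves of $x$ gives the same for $y$.

So $x\in M[f(x)]$ almost everywhere. In particular, $f$ is countable-to-one on a conull set, and Lemma \ref{lem:W} provides $W$.

Note that if a real $d$ lies in $W[x]$ for almost every $x$, then $d\in W$. Indeed, some Borel function coded in $W$ takes the value $d$ on a set of positive measure, so $d$ is an atom of a measure coded in $W$. The same holds for $N$.

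If $d\in2^\omega\cap N$, then $N[x+d]=N[x]$, so $W[x+d]=W[x]$ almost everywhere. Hence $d\in W$. Finally, suppose $f$ is a reduction; it is then not $\mu$-trivial. For $d\in2^\omega\cap W$, we have $M[f(x+d)]=M[f(x)]$ almost everywhere. Thus $N[x+d]=N[x]$ almost everywhere, and $d\in N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
(a) Necessity follows from Theorem \ref{thm:rigid}. Conversely, let $M[G]=W[r]$, with $r$ random over $W$. By Theorem \ref{thm:inter}, $W=M[c]$ for some $c\subseteq\A$. Choose $\P$-names $\rho_0,\rho_1\in M$ for $c$ and $r$, and a random name $\dot G\in W$ for $G$. Some Borel set $P$ of positive measure forces, over $W$, that $\dot G$ is $M$-generic and evaluates $\rho_0$ and $\rho_1$ to $c$ and the random real. Thus $M[\dot G^x]=W[x]$ for all $x\in P\cap\LR_W$.

The finite modifications of points of $P$ form a conull set coded in $W$. So each $x\in\LR_W$ has a first finite modification $x'$ in $P$. The map $x\mapsto\dot G^{x'}$ is a Borel reduction of $\equiv^\B_W$, which equals $\equiv^\B_N$, to $\equiv^\P_M$.

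(b) A complete subalgebra of the Lebesgue measure algebra splits into atoms and an atomless part, and the latter, if nonzero, is again the Lebesgue measure algebra. So a model between $M$ and a random extension is $M$ or a random extension of $M$. Also, two successive random extensions form a single one. Now apply (a).

(c) By (b), bireducibility implies that each model contains the reals of the other. If the reals are the same, the two relations are equal.
\end{proof}

\begin{cor}
If $r$ is random over $M$, then $\equiv^\B_{M[r]}$ is strictly below $\equiv^\B_M$ in the Borel reducibility order. There are continuum many Cohen extensions of $M$ whose random relations are pairwise incomparable.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:class}. For the second assertion, use a perfect set of pairwise mutually generic Cohen reals.
\end{proof}

\section{Generic measures}\label{sec:example}

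Theorem \ref{thm:class} identifies the forcings whose relations lie above a random one. They are not the only source of non-hyperfiniteness.

\begin{thm}\label{thm:example}
There is a ccc forcing $\A\in M$ such that $\equiv^\A_M$ is not hyperfinite, but for every $N$, every Borel homomorphism from $\equiv^\B_N$ to $\equiv^\A_M$ is $\mu$-trivial.
\end{thm}

The forcing adds a point that is random for a Cohen-generic measure, and then forgets the measure. To build the measures, we use the tower of mod $2$ homology covers and their walls, from Arzhantseva, Guentner and \v{S}pakula \cite{AGS}.

Let $F_2$ be free on $s_0,s_1$. Put $\Delta_0=F_2$, and let $\Delta_{n+1}$ be generated by the squares in $\Delta_n$. These are normal subgroups of finite index with trivial intersection. Let $X_n=F_2/\Delta_n$ and $X=\varprojlim X_n$, so that $F_2$ acts freely on $X$ by left translation. Write $x_n$ for the image of $x$ in $X_n$. The Cayley graph of $X_n$ has edge set $E_n=X_n\times\{s_0,s_1\}$, where $(v,s)$ joins $v$ to $sv$. Each fiber of $X_{n+1}\to X_n$ has $2^{|X_n|+1}$ points.

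A word representing $x_{n+1}$ traces a path from $1$ to $x_n$ in this graph. The set $y_n(x)\subseteq E_n$ of edges that it uses an odd number of times depends only on $x_{n+1}$. With $x_n$ fixed, $y_n(x)$ ranges uniformly over a coset of the mod $2$ cycle space. For $D\subseteq E_n$, let $\chi_D(x)$ be the parity of $|D\cap y_n(x)|$. For $s\in\{s_0,s_1\}$,
\begin{equation}\label{eq:cross}
	\chi_D(sx)\neq\chi_D(x)\quad\text{if and only if}\quad(x_n,s)\in D.
\end{equation}

Call $D$ \emph{$\eps$-thin} if it meets some cycle in an odd number of edges and, for each generator $s$ and each fiber of $X_n\to X_{n-1}$, at most an $\eps$-fraction of the $v$ in that fiber have $(v,s)\in D$. The first condition ensures that $\chi_D$ cuts each fiber of $X_{n+1}\to X_n$ in half.

\begin{lemma}\label{lem:cuts}
Fix $0<\eps<1$, and choose $D\subseteq E_n$ by including each edge independently with probability $\eps/2$. As $n\to\infty$, the probability that $D$ is $\eps$-thin tends to $1$. If $x'\notin F_2x$, the probability that $\chi_D(x)=\chi_D(x')$ tends to $1/2$.
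\end{lemma}

\begin{proof}
If $D$ meets every cycle evenly, it is determined by its intersection with a fixed spanning tree. This has probability at most $(1-\eps/2)^{|X_n|+1}$. The second condition for thinness follows from Chebyshev's inequality and a union bound, since there are $|X_{n-1}|$ fibers, each of size $2^{|X_{n-1}|+1}$.

The set $y_n(x)\mathbin{\triangle}y_n(x')$ contains a path from $x_n$ to $x'_n$. If its size were bounded for infinitely many $n$, a single word would carry $x$ to $x'$. So its size tends to infinity, and the parity of its intersection with $D$ is asymptotically uniform.
\end{proof}

Partition the positive even integers computably into infinite sets $L_k$, $k\in\omega$, and put $\eps_k=2^{-k-4}$. Let $\Sigma_k$ consist of a symbol $*$ and all triples $(n,D,i)$ where $n\in L_k$, $D\subseteq E_n$ is $\eps_k$-thin, and $i<2$.

For $z\in\prod_k\Sigma_k$, define a probability measure $\nu_z$ on $X$ by choosing $x_1,x_2,\ldots$ in turn. The point $x_{n+1}$ is uniform in the fiber over $x_n$, unless some $z(k)$ equals $(n,D,i)$. In that case it is uniform in the half of the fiber where $\chi_D=i$. Thus the marginal of $\nu_z$ on $X_n$ is uniform on the points satisfying all constraints at lower levels. Replacing an entry $*$ of $z$ by $(n,D,i)$ has the effect of conditioning $\nu_z$ on $\chi_D=i$.

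There are no constraints at odd levels. So by \eqref{eq:cross} and thinness, the $\nu_z$-probability that $sx$ violates the constraint $z(k)$ is at most $\eps_k$. In the total variation norm, this gives
\begin{equation}\label{eq:almost}
	\|s_*\nu_z-\nu_z\|\leq2\sum_k\eps_k=1/4\qquad(s=s_0,s_1).
\end{equation}

In $M$, consider the ccc iteration that adds a Cohen-generic $z\in\prod_k\Sigma_k$ by finite initial segments, and then a $\nu_z$-random point $x$. Let $\A$ be the complete subalgebra generated by the name for $x$. Each element of $\A$ is the Boolean value of ``$\dot x\in P$'' for a Borel set $P$ coded in $M$. We identify the $\A$-generic filters with the points $x$ arising in this way, and call these points \emph{generic}.

\begin{lemma}\label{lem:nothf}
The relation $\equiv^\A_M$ is not hyperfinite.
\end{lemma}

\begin{proof}
Suppose it is. Fix $z$ generic over $M$, and let $\nu=\nu_z$. The points random for $\nu$ over $M[z]$ form a $\nu$-conull Borel set of generic points, and two of them in the same $F_2$-orbit generate the same model. By Theorem \ref{thm:JKL}, the orbit relation on the saturation of this set is an increasing union of finite Borel equivalence relations $R_n$.

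Let $p^n_x$ be the uniform probability measure on $\{g\in F_2:g^{-1}x\,R_n\,x\}$, and let $p^n=\int p^n_x\,d\nu(x)$. If $sx\,R_n\,x$, then $p^n_{sx}=s\cdot p^n_x$. By \eqref{eq:almost},
\[
	\limsup_n\|s\cdot p^n-p^n\|_1\leq1/4\qquad(s=s_0,s_1).
\]
Let $V(s)$ be the set of reduced words beginning with $s$. Since $F_2=V(s)\sqcup sV(s^{-1})$, every probability measure $p$ on $F_2$ satisfies
\[
	1\leq p(V(s))+p(V(s^{-1}))+\tfrac12\|s\cdot p-p\|_1.
\]
Adding these for $s_0$ and $s_1$ gives $\|s_0\cdot p-p\|_1+\|s_1\cdot p-p\|_1\geq2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:notop}
No $\A$-generic extension of $M$ is a random extension of a transitive $\ZFC$ model $W\supseteq M$.
\end{lemma}

\begin{proof}
Suppose $M[x]=W[r]$, with $r$ random over $W$. Write $x=h(r)$, with $h$ Borel and coded in $W$. Then $x$ avoids all $h_*\mu$-null sets coded in $W$. Since $x\notin W$, it is not an atom of $h_*\mu$. So $x$ also avoids all $\lambda$-null sets coded in $W$, where $\lambda\in W$ is the normalized continuous part of $h_*\mu$.

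Write $\lambda=\pi(x)$, where $\pi$ is a Borel map into the probability measures on $X$, coded in $M$. By the Borel--Cantelli lemma, $x$ has the following property:
\begin{itemize}
	\item[$(\dagger)$] $\pi(x)$ is atomless, and for each sequence $(C_m)\in M$ of clopen sets, only finitely many $m$ satisfy both $x\in C_m$ and $\pi(x)(C_m)\leq2^{-m}$.
\end{itemize}
Take a nonzero condition, given by a Borel set $P$, that forces $(\dagger)$. Some Cohen condition $q_0$ forces $\nu_{\dot z}(P)>2\delta$ for a rational $\delta>0$. For clopen $C$, put
\[
	P(C,m)=\{x\in P\cap C:\pi(x)(C)\leq2^{-m}\}.
\]
We claim that for each $q\leq q_0$ and each $m$, there are $q'\leq q$ and a clopen $C$ such that $q'$ forces $\nu_{\dot z}(P(C,m))>\delta$.

Take a generic $z$ extending $q$, and choose $\ell$ with $2^{m+1-\ell}<\delta$. By genericity, there are distinct $k_1,\ldots,k_\ell\notin\dom(q)$ at which $z$ has the value $*$. For $n_i\in L_{k_i}$, choose independent random sets $D_i\subseteq E_{n_i}$ as in Lemma \ref{lem:cuts}, with $\eps=\eps_{k_i}$. The functions $\chi_{D_i}$ partition $X$ into clopen pieces. Let $C(x)$ be the piece containing $x$.

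For $\nu_z$-almost every $x\in P$, the measure $\pi(x)$ is atomless and so vanishes on $F_2x$. By Lemma \ref{lem:cuts} and dominated convergence, the expected value of
\[
	\int_P\pi(x)(C(x))\,d\nu_z(x)
\]
tends to $2^{-\ell}\nu_z(P)$ as the $n_i$ tend to infinity. So we can fix $\eps_{k_i}$-thin sets $D_i$ for which the integral is at most $2^{1-\ell}$.

By Markov's inequality, the $x\in P$ with $\pi(x)(C(x))\leq2^{-m}$ have $\nu_z$-measure greater than $\delta$. Hence some piece $C$ has $\nu_z(P(C,m)\mid C)>\delta$. But $\nu_z(\,\cdot\mid C)=\nu_{z'}$, where $z'$ differs from $z$ only at $k_1,\ldots,k_\ell$. This $z'$ is generic and extends $q$, so one of its initial segments proves the claim.

In $M$, list the extensions of $q_0$ as $q_1,q_2,\ldots$, each infinitely often. Apply the claim to $q_m$ and $m$ to get $q'_m$ and $C_m$. A generic $z$ extending $q_0$ extends infinitely many $q'_m$, so
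\[
	\nu_z\Bigl(\limsup_mP(C_m,m)\Bigr)\geq\delta.
\]
A point of this set that is $\nu_z$-random over $M[z]$ is generic, lies in $P$, and violates $(\dagger)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Combine Lemmas \ref{lem:nothf} and \ref{lem:notop} with Theorem \ref{thm:rigid}.
\end{proof}

\section{Further questions}\label{sec:questions}

Every forcing embeds completely into the completion of some collapse. By Example \ref{ex:collapse}, adding a real of a given kind therefore cannot by itself rule out hyperfiniteness. The sufficient condition in Theorem \ref{thm:hf} might still be weakened. The natural limit is the following, which we have not been able to decide.

\begin{ques}
If $\P$ adds no random real over $M$, must $\equiv^\P_M$ be hyperfinite?
\end{ques}

Theorem \ref{thm:markers} does not settle whether increasing unions of hyperfinite relations are hyperfinite, even among the relations considered here.

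\begin{ques}
If $\equiv^\P_M$ is an increasing union of hyperfinite Borel equivalence relations, is it hyperfinite?
\end{ques}

Finally, the failure of hyperfiniteness in Section \ref{sec:example} is witnessed by a free action of $F_2$, but we have not identified the whole relation.

\begin{ques}
Is some $\equiv^\P_M$ treeable but not hyperfinite?
\end{ques}

\end{document}
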